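# Optimal cone rigidity and linear splitting estimates from Colding's monotonicity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ have nonnegative Ricci curvature and Euclidean volume growth. Suppose Colding's monotone quantity is $\varepsilon$-pinched at one point. We show that for $n\ge4$ a ball about that point is within scale-invariant Gromov–Hausdorff distance $C\varepsilon^{1/n}$ of a ball in a metric cone, and that the exponent $1/n$ is optimal. For $n=3$ the same holds up to a logarithm. Pinching at $k+1\ge2$ independent points gives closeness to $\mathbb R^k\times C(Y)$ at a better rate. It also gives splitting maps whose squared errors are linear in $\varepsilon$. This strengthens the main theorems of Breiner and Park.

## 1. Introduction

Throughout, $(M^n,g)$ is complete, $n\ge3$, $\mathrm{Ric}\ge0$, and $v_M=\lim_{t\to\infty}t^{-n}\mathrm{Vol}\,B_t(x)\ge v>0$. Let $G$ be the minimal positive Green function, with $\Delta G_x=-\delta_x$. Write $d_x=d(x,\cdot)$ and, as in [BP], put
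$$b_x=(n(n-2)v_MG_x)^{1/(2-n)},\qquad Z_x=\nabla^2b_x^2-\tfrac1n(\Delta b_x^2)g,$$
$$F_x(t)=t^{1-n}\int_{b_x=t}|\nabla b_x|^3-2(n-1)t^{-n}\int_{b_x\le t}|\nabla b_x|^4 .$$
Colding [C] proved
$$F_x'(t)=\tfrac12t^{-1-n}\int_{b_x\le t}\big(|Z_x|^2+\mathrm{Ric}(\nabla b_x^2,\nabla b_x^2)\big).\tag{1.1}$$
The *pinching* is $\mathcal F_s(x)=F_x(2s)-F_x(s)$. By (1.1), $s^n\mathcal F_s(x)$ is nondecreasing in $s$.

For a metric space $Y$ of diameter at most $\pi$, the cone $C(Y)$ has metric
$$d((s,y),(t,z))^2=(s-t)^2+4st\sin^2(d_Y(y,z)/2).$$
The cone over the empty set is a point. We write $o$ for the vertex of $C(Y)$ or of $\mathbb R^k\times C(Y)$, and $|\cdot|$ for the distance to $o$. Set
$$\Theta_r(x)=r^{-1}\inf_Yd_{GH}(B_r(x),B_r(o)).$$
Points $x_0,\dots,x_k\in B_r(p)$ are *$(k,\alpha)$-independent* if they have Gromov–Hausdorff distance at least $\alpha r$ from every set of at most $k+1$ points in $\mathbb R^{k-1}$. For $k=0$ there is no condition.

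### Previous results

**Splitting maps.** Cheeger, Jiang and Naber [CJN, Theorem 6.1] construct harmonic splitting maps on almost symmetric balls, with errors linear in the pinching of a heat kernel entropy.

Breiner and Park [BP, Theorems 4.1 and 4.5] build splitting maps from the functions $b_{x_i}^2$. They assume that the balls $B_s(x_i)$, $s\gg r$, are almost cones. With $\varepsilon'=(s/r)^n\sum_i\mathcal F_s(x_i)$, their Hessian bound in terms of pinching is $C(\varepsilon'+\varepsilon'^{\,1-2/n})$. It depends on a pointwise bound for $Z_x$.

**Distance to cones.** For $k\ge1$, [BP, Theorem 4.7] gives closeness to $\mathbb R^k\times C(Y)$ by compactness, without a rate. For $k=0$, the method of Cheeger and Colding [CC] gives power rates:

- [BP, Corollary 3.6] has exponent $1/(2+2\mu)$, with an unspecified $\mu=\mu(n)$.
- The underlying estimate is stated in [C] for every $\mu>0$. Theorem C below shows that it cannot hold unless $2+2\mu\ge n$.
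- Huang, Luo and Zhou [HLZ] obtain the explicit exponent $1/(44(4n+1))$ in terms of an $L^1$ conical defect, without assuming noncollapsing.
- Colding and Minicozzi [CM] obtain the exponent $1/2$ on annuli in Ricci-flat manifolds having a tangent cone at infinity with smooth cross section.

### New results

For small $\varepsilon>0$, let $L=\log(1/\varepsilon)$ and
$$\omega_0=\begin{cases}\varepsilon^{1/n},&n\ge4,\\ \varepsilon^{1/3}L,&n=3,\end{cases}\qquad
\omega_1=\begin{cases}\varepsilon^{1/(n-1)},&n\ge6,\\ \varepsilon^{1/4}L,&n=5,\\ \varepsilon^{2/(n+3)},&n=3,4.\end{cases}$$
Note that $\omega_1/\omega_0\to0$ as $\varepsilon\to0$.

There are constants $\Lambda(n,v)\geq1$, $\varepsilon_0(n,v,\alpha)>0$ and $C(n,v,\alpha)$ for which Theorems A and B hold. Their only hypothesis is that $0\le k\le n$ and
$$x_0,\dots,x_k\in B_r(p)\text{ are }(k,\alpha)\text{-independent},\qquad \sum_i\mathcal F_{\Lambda r}(x_i)\le\varepsilon\le\varepsilon_0.\tag{H}$$

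**Theorem A (linear splitting estimate).** *Assume (H) with $k\ge1$. There is a map $u:M\to\mathbb R^k$, whose components are linear combinations of $1,b_{x_0}^2,\dots,b_{x_k}^2$, such that $|\nabla u|\le C$ on $B_r(p)$ and, for all $i,j$,*
$$\operatorname*{avg}_{B_r(p)}\Big(r^2|\nabla^2u_i|^2+r^2\mathrm{Ric}(\nabla u_i,\nabla u_i)+|\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij}|^2\Big)\le C\varepsilon.\tag{1.2}$$
*There is also a harmonic map $\hat u:B_r(p)\to\mathbb R^k$ that satisfies (1.2), $\operatorname{avg}_{B_r(p)}|\nabla(\hat u-u)|^2\le C\varepsilon$, and the operator norm bound $\|d\hat u\|\le1+C\sqrt\varepsilon$.*

For $s\ge\Lambda r$ we have $\sum_i\mathcal F_{\Lambda r}(x_i)\le\varepsilon'$. So Theorem A raises the exponent $1-2/n$ of [BP] to $1$. It also removes the pointwise bound on $Z_x$ and the almost-cone hypothesis.

The gradient estimate in [BP] is stated without the factor $(s/r)^n$. The proof there normalises the mean of the Gram matrix, after which the Poincaré inequality gives the same right side as for the Hessian. We compare with that form.

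**Theorem B (rate of rigidity).** *Assume (H). Let $\delta=\omega_0$ if $k=0$, and $\delta=\omega_1$ if $k\ge1$. There are a compact metric space $Y$ and a map $\mathcal U=(u,\tilde u):B_{3r}(x_0)\to\mathbb R^k\times C(Y)$, with $u$ from Theorem A when $k\geq1$, such that:*

1. *$|d(\mathcal Uy,\mathcal Uz)-d(y,z)|\le C\delta r$ for all $y,z$.*
2. *For $y\in B_r(x_0)$, the Hausdorff distance between $\mathcal U(B_r(y))$ and $B_r(\mathcal Uy)$ is at most $C\delta r$.*
3. *$|\mathcal Ux_0|\le C\omega_0r$.*

*In particular, $d_{GH}(B_r(p),B_r(\mathcal Up))\le C\delta r$ and $\Theta_r(x_0)\le C\omega_0$.*

**Theorem C (optimality).** *For every $n\ge3$ there are $M$ and $x\in M$ such that $\mathcal F_r(x)=cr^{-n}$ and $\Theta_r(x)\ge c'/r$ for all large $r$, where $c,c'>0$. Hence, for $k=0$, the exponent $1/n$ cannot be increased. Also, $\varepsilon$ in (1.2) cannot be replaced by $o(\varepsilon)$.*

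We do not claim that $\omega_1$ is optimal, or that the logarithm for $n=3$ is necessary. The space $Y$ is not asserted to be a length space.

**Method.** The gradient flow of a normalised $b_x^2$ is nearly a dilation outside a small set. We test distances along this flow with an approximate Hamilton–Jacobi subsolution. In place of the segment inequality, we average over a heat kernel tube of variable width $w$ about a geodesic. Away from its endpoints the tube costs only $\int w'^2$, and this produces the optimal exponent.

## 2. Preliminaries

Rescale so that $r=1/4$. Write $B_t=B_t(x_0)$, $R=20$ and $\Omega=B_{20R}$. We call $x_0,\dots,x_k\in B_1$ the *poles*.

Constants $C$, and those implicit in $O(\cdot)$ and $\simeq$, depend only on $n,v,\alpha$. The notation $o(1)$ refers to $\varepsilon\to0$, with the same uniformity. We decrease $\varepsilon_0$ when needed.

We use the following standard facts; see [LY, SC].

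- $\mathrm{Vol}\,B_t(y)\simeq t^n$. The Poincaré, Sobolev and mean value inequalities hold, and the maximal operator $\mathcal M$ is bounded on $L^2$.
- $G_x\simeq d_x^{2-n}$ and $|\nabla G_x|\le Cd_x^{1-n}$. Hence $b_x\simeq d_x$ and $|\nabla b_x|\le C$. Also $\Delta b_x^2=2n|\nabla b_x|^2$. By interior estimates near $x$, the function $b_x^2$ is locally $C^{1,1}$; we use this only qualitatively.
- The semigroup $P_t=e^{t\Delta}$ has kernel at most $Ct^{-n/2}e^{-d^2/5t}$, and $P_t(d_y^2)(y)\le2nt$.

For bounded Lipschitz $\psi$, the Bakry–Ledoux inequality [BL] states
$$|\nabla P_t\psi|^2+\tfrac{2t}n(\Delta P_t\psi)^2\le P_t|\nabla\psi|^2.\tag{2.1}$$
Polar coordinates and Bishop's comparison give
$$\operatorname*{avg}_{B_t(y)}|\psi-\psi(y)|\le C\int_{B_t(y)}|\nabla\psi|\,d_y^{1-n}.\tag{2.2}$$
Inequality (2.2) also holds if $\psi$ is smooth away from a single point other than $y$.

Choose $\Lambda(n,v)$ so that $B_{60R}\subset\{b_{x_i}\le\Lambda/4\}$. By (1.1) and (H),
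$$\int_{B_{60R}}\big(|Z_{x_i}|^2+\mathrm{Ric}(\nabla b_{x_i}^2,\nabla b_{x_i}^2)\big)\le C\varepsilon.\tag{2.3}$$
Set $c_i=\operatorname{avg}_\Omega|\nabla b_{x_i}|^2$ and $f_i=b_{x_i}^2/(2c_i)$. The gradient bound, and the Poincaré inequality applied to $b_{x_i}\simeq d_{x_i}$, give $c_i\simeq1$.

**Lemma 1.** *For each $i$,*
$$\int_\Omega\Big(|\nabla^2f_i-g|^2+\big|c_i^{-1}|\nabla b_{x_i}|^2-1\big|^2+\mathrm{Ric}(\nabla f_i,\nabla f_i)\Big)\le C\varepsilon .$$

*Proof.* Put $x=x_i$ and $q=|\nabla b_x|^2$. Then $b_x\nabla q=Z_x(\nabla b_x)$. By (2.2), for $y\in\Omega\setminus\{x\}$,
$$|q(y)-c_i|\le C\int_{B_{60R}}K(y,z)|Z_x|(z)\,dz,\qquad K(y,z)=d(y,z)^{1-n}d_x(z)^{-1}.$$
This is a kernel of Stein–Weiss type. Dyadic decomposition gives
$$\int_Md_y^{-s}d_x^{-t}\le C_{s,t}\,d(x,y)^{n-s-t}\qquad\text{if } s,t<n<s+t.$$
Since $n>2$, this applies with $s=n-1$ and $t\in\{n/2,\,1+n/2\}$. Therefore
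$$\int K(y,z)d_x(z)^{-n/2}dz\le Cd_x(y)^{-n/2},\qquad\int K(y,z)d_x(y)^{-n/2}dy\le Cd_x(z)^{-n/2}.$$
By Schur's test, $K$ is bounded on $L^2$. So $\int_\Omega|q-c_i|^2\le C\varepsilon$. Now use (2.3) and
$$\nabla^2f_i-g=Z_x/(2c_i)+(q/c_i-1)g.\qquad\square$$

The next lemma uses (2.1) at varying times, in the spirit of Kuwada's space-time Wasserstein estimates [K].

**Lemma 2.** *Let $\phi:[0,\ell]\times M\to\mathbb R$ be bounded and $K$-Lipschitz. Suppose that $\partial_s\phi+\frac12|\nabla\phi|^2\le W$ almost everywhere, where $W$ is a bounded measurable function on $M$. Let $\gamma:[0,\ell]\to M$ be a constant-speed minimising geodesic from $y$ to $z$. Then, for every Lipschitz $w:[0,\ell]\to(0,\infty)$,*
$$\phi(\ell,z)-\phi(0,y)\le\frac{d(y,z)^2}{2\ell}+K\sqrt{2n}\,(w(0)+w(\ell))+\int_0^\ell\big(nw'^2+(P_{w^2}W)(\gamma)\big)\,ds.$$

*Proof.* Let $\Psi(s)=(P_{w(s)^2}\phi(s,\cdot))(\gamma(s))$, and abbreviate $P=P_{w(s)^2}$. The function $\Psi$ is Lipschitz. By (2.1), for almost every $s$,
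$$\begin{aligned}\Psi'&=P\partial_s\phi+\langle\nabla P\phi,\gamma'\rangle+2ww'\Delta P\phi\\
&\le P\partial_s\phi+\tfrac12|\nabla P\phi|^2+\tfrac{w^2}n(\Delta P\phi)^2+\tfrac12|\gamma'|^2+nw'^2\\
&\le PW+\tfrac12|\gamma'|^2+nw'^2.\end{aligned}$$
Integrate, and use $|P_{w^2}\phi-\phi|\le K\sqrt{2n}\,w$ at the endpoints. $\square$

## 3. Approximate dilations

Call a function on $\Omega$ *regular* if it is bounded by $C$, $C$-Lipschitz, locally $C^{1,1}$, and smooth off the poles. Call a function $\zeta$ *small* if $\|\zeta\|_{W^{1,2}(\Omega)}^2\le C\varepsilon$.

**Proposition 3.** *Let $f=\varrho^2/2$ be regular, where $\varrho\ge0$ is $C$-Lipschitz. Put $q=|\nabla\varrho|^2$, and assume*
$$|\Delta f|\le C,\qquad\int_\Omega\big(|\nabla^2f-g|^2+|q-1|^2\big)\le C\varepsilon.$$
*Assume one of the following:*

- *(I) $\varrho\simeq d_x$ for a pole $x$, and $\delta=\omega_0$;*
- *(II) $\varrho\ge1$, and $\delta=\omega_1$.*

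*Let $\varphi_j$, $j\geq1$, be at most $n$ regular functions such that each $\zeta_j=\langle\nabla f,\nabla\varphi_j\rangle-\varphi_j$ is small. Then there are $\tau_0\simeq1$ and maps $D_a:B_R\to M$, for $|\log a|\le\tau_0$, with the following properties.*

**(D1)** *$d(D_ay,y)\le1$ and $d(D_1y,y)\le C\delta$. For $y\in B_{R-1}$, also $d(D_aD_{1/a}y,y)\le C\delta$.*

**(D2)** *$f(D_ay)=a^2f(y)+O(\delta)$ and $\varphi_j(D_ay)=a\varphi_j(y)+O(\delta)$.*

**(D3)** *With $\ell=d(y,z)+|a-b|+\delta$, we have $d(D_ay,D_bz)\le C\ell$ and*
$$d(D_ay,D_bz)^2=ab\,d(y,z)^2+2(a-b)\big(af(y)-bf(z)\big)+O(\delta\ell).$$

**(D4)** *In case (I), $2f=d_x^2+O(\delta)$ on $B_R$.*

*Proof.* Put $\varphi_0=f$ and $\zeta_0=|\nabla f|^2-2f=\varrho^2(q-1)$. The function $\zeta_0$ is small, because $\nabla\zeta_0=2(\nabla^2f-g)\nabla f$. Define
$$E=1_\Omega\Big(|\nabla^2f-g|+|q-1|+\sum_{j\ge0}(|\zeta_j|+|\nabla\zeta_j|)\Big),\qquad m=\mathcal ME.$$
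Then $\|m\|_2^2\le C\varepsilon$, and $E\le m$ off the poles.

**Step 1: the flow and its good sets.** Let $X=\vartheta\nabla f$, where $\vartheta\in C_c^\infty(\Omega)$, $0\le\vartheta\le1$, $|\nabla\vartheta|\le1$, and $\vartheta=1$ on $B_{15R}$. The field $X$ is Lipschitz, with $|\operatorname{div}X|\le C$ and $|\nabla X|\le C+E$.

Let $\Phi_\tau$ be its flow, and write $\Phi^a=\Phi_{\log a}$. Fix $\tau_0\simeq1$ with $4\tau_0\sup_\Omega(1+|X|+\varrho)\le1$. For $|\tau|\le2\tau_0$, the flow moves points by at most $1/2$, has Jacobian $\simeq1$, and satisfies $\varrho\circ\Phi_\tau\le C\varrho$.

For $i=1,2$, let $\mathcal G_i$ be the set of $y\in B_{14R}$ whose trajectory avoids the poles for $|\tau|\le i\tau_0$ and satisfies $\int_{-i\tau_0}^{i\tau_0}m(\Phi_\tau y)\,d\tau\le1$. Put
$$h(y)=\int_{-2\tau_0}^{2\tau_0}m(\Phi_\tau y)\,d\tau,\qquad H=1_{B_{14R}}\min(1,h+|q-1|).$$
Then $\|H\|_2^2\le C\varepsilon$, and $H=1$ almost everywhere on $B_{14R}\setminus\mathcal G_2$. For $y\in\mathcal G_1$ and $|\tau|\le\tau_0$,
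$$\int_{-\tau_0}^{\tau_0}E(\Phi_ty)\,dt\le H(y),\qquad\|d\Phi_\tau(y)\|\le e^\tau(1+CH(y)).\tag{3.1}$$
The second bound follows from the first by Gronwall's inequality.

We also have
$$d(\Phi_\tau y,\Phi_\tau z)\le Cd(y,z)\qquad(y,z\in\mathcal G_1,\ |\tau|\le\tau_0).\tag{3.2}$$
We prove this by the argument of Bruè and Semola [BS]. For $y\ne z$, apply the divergence theorem to
$$(XG_y)\nabla G_z+(XG_z)\nabla G_y-\langle\nabla G_y,\nabla G_z\rangle X$$
outside small balls about $y$ and $z$. In the limit this gives
$$(XG_z)(y)+(XG_y)(z)=\int_M\big(2\nabla^{\rm sym}X(\nabla G_y,\nabla G_z)-\operatorname{div}X\,\langle\nabla G_y,\nabla G_z\rangle\big).$$
The integrand is bounded by $C|\nabla X|d_y^{1-n}d_z^{1-n}$. On $\{d_y\le d_z\}$, use $d_z\ge\max(d_y,d(y,z)/2)$ and sum over dyadic annuli about $y$. Argue symmetrically on the complement. The integral is then bounded in absolute value by
$$CG(y,z)(1+m(y)+m(z)).$$
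So $\log G(\Phi_\tau y,\Phi_\tau z)$ changes by at most $C$ for $y,z\in\mathcal G_1$. This proves (3.2).

**Step 2: a density estimate.** We claim that for $y\in B_{10R}$ and $\sigma>0$,
$$\operatorname*{avg}_{B_\sigma(y)}H\le CV(y,\sigma),\qquad V(y,\sigma)=\Big(\frac{\varepsilon\,\sigma^{1-n}}{\varrho(y)+\sigma}\Big)^{1/2}.\tag{3.3}$$
Choose $t\simeq\varrho(y)$, $t\le1$, so that $\varrho\simeq t$ on $B_t(y)$. If $\sigma\ge t$, the claim follows from Cauchy–Schwarz. Suppose $\sigma<t$, and write $B=B_\sigma(y)$.

Since $\nabla q=2\varrho^{-2}(\nabla^2f-qg)\nabla f$, we have $|\nabla q|\le CE/t$ on $B_t(y)$. The Poincaré inequality on dyadic balls with radii between $\sigma$ and $t$ gives
$$\operatorname*{avg}_B|q-1|\le C\sqrt\varepsilon\,(t^{-n/2}+t^{-1}\sigma^{1-n/2})\le CV.$$
Along every trajectory $f$ is nondecreasing, and its derivative is $|\nabla f|^2$ while the trajectory is in $B$. Hence, for every $z$,
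$$\int_{-2\tau_0}^{2\tau_0}(1_B|\nabla f|^2)(\Phi_\tau z)\,d\tau\le\operatorname{osc}_Bf\le C\sigma t.$$
Cauchy–Schwarz in $\tau$ and a change of variables give
$$\int_B|\nabla f|^2h^2\le C\sigma t\int_M m^2\le C\varepsilon\sigma t.$$
Thus $\int_{B\cap\{q\ge1/2\}}h^2\le C\varepsilon\sigma/t$. Since $H\le h1_{\{q\ge1/2\}}+2|q-1|$, this proves (3.3).

We have $V^2\le\varepsilon\sigma^{-n}$ always, and $V^2\le\varepsilon\sigma^{1-n}$ in case (II). By (3.3) and the definition of $\delta$, every $y\in B_R$ is therefore within $C\delta$ of a point $\hat y\in\mathcal G_2$. The same bounds on $V$, and the Gaussian bound for the heat kernel, give
$$\int_0^2\min(1,V(y,\sigma))\,d\sigma\le C\delta,\qquad P_{\sigma^2}H(y)\le CV(y,\sigma)\qquad(y\in B_{10R}).\tag{3.4}$$

**Step 3: transport of the functions $\varphi_j$.** Let $\mu_0=2$, and $\mu_j=1$ for $j\ge1$. For $|\tau|\le\tau_0$, consider on $B_{14R}$ the function
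$$\chi=e^{-\mu_j\tau}\varphi_j\circ\Phi_\tau-\varphi_j=\int_0^\tau e^{-\mu_jt}\zeta_j\circ\Phi_t\,dt.$$
By (3.1) and (3.2), it is $C$-Lipschitz on $\mathcal G_1$ and satisfies $|\chi|+|\nabla\chi|\le CH$ there.

Extend $\chi|_{\mathcal G_1}$ to a $C$-Lipschitz function $\tilde\chi$ on $M$, bounded by $C$. Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. So $|\tilde\chi|+|\nabla\tilde\chi|\le CH$ almost everywhere on $B_{14R}$. By (2.2), (3.3) and (3.4),
$$|\tilde\chi(y)|\le C\int_{B_1(y)}Hd_y^{1-n}\le C\delta\qquad(y\in B_{2R}).$$
Hence
$$\varphi_j(\Phi^ay)=a^{\mu_j}\varphi_j(y)+O(\delta)\qquad(y\in\mathcal G_1\cap B_{2R}).\tag{3.5}$$

**Step 4: a subsolution.** Fix $y,z\in\mathcal G_1\cap B_{2R}$ and $a,b\in[e^{-\tau_0},e^{\tau_0}]$. In Steps 4 and 5 only, put
$$d=d(y,z),\qquad d_*=d(\Phi^ay,\Phi^bz),\qquad\ell=d+|a-b|\varrho(y)+\delta\le5R.$$
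By (3.2), $d_*\le C\ell$. We will prove
$$d_*^2\le ab\,d^2+2(a-b)\big(af(y)-bf(z)\big)+C\delta\ell.\tag{3.6}$$

We use the classical lens transformation of the Hamilton–Jacobi equation. For $s\in[0,\ell]$ define
$$\frac1{\lambda(s)}=\frac{1-s/\ell}a+\frac{s/\ell}b,\qquad\kappa=\frac{\lambda'}\lambda=\frac{(b-a)\lambda}{ab\ell},\qquad\beta=\frac{d_*}{ab\ell}.$$
Then $\kappa'=\kappa^2$, $\int_0^\ell\lambda^2=ab\ell$ and $\beta\le C$. Also $|\kappa|\varrho\le C$ on $B_{2\ell}(y)$. Set
$$\psi(s,\cdot)=d(\Phi^ay,\Phi^{\lambda(s)}(\cdot)),\qquad\phi=\beta\psi-\kappa f-\frac{\beta^2}2\int_0^s\lambda^2.$$
These bounds and (3.2) show that $\phi$ is $C$-Lipschitz on $A=[0,\ell]\times(\mathcal G_1\cap B_{2\ell}(y))$.

The group law of the flow gives $\partial_s\psi=\kappa\langle\nabla\psi,\nabla f\rangle$ almost everywhere on $A$. By (3.1), almost everywhere on $A$,
$$\partial_s\phi+\tfrac12|\nabla\phi|^2=\tfrac12\beta^2(|\nabla\psi|^2-\lambda^2)+\tfrac12\kappa^2\varrho^2(q-1)\le CH.$$
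A bounded $C$-Lipschitz extension of $\phi|_A$ therefore satisfies the hypothesis of Lemma 2, with
$$W=C\big(H+1_{M\setminus B_{2\ell}(y)}\big).$$
Direct substitution gives
$$2ab\ell\,\big(\phi(\ell,z)-\phi(0,y)\big)=d_*^2-2(a-b)\big(af(y)-bf(z)\big).$$

Along the geodesic $\gamma$ of Lemma 2, (3.4) and the second moment bound give
$$P_{w^2}W(\gamma)\le C\big(V(\gamma,w)+w^2/\ell^2\big).$$
If $w(0)\le\delta$, then $\int_0^\ell w^2/\ell^2\le2\delta+2\int_0^\ell w'^2$, because $\delta\le\ell$. So (3.6) follows once we find $w$ with
$$w(0)=w(\ell)\le\delta,\qquad\int_0^\ell\big(w'^2+V(\gamma,w)\big)\,ds\le C\delta.\tag{3.7}$$

**Step 5: choice of the width.** Put $t=\min(s,\ell-s)$.

In case (I), let $s_0$ minimise $d_x\circ\gamma$. We have
$$\ell\le C\big(d+\varrho(\gamma(s))+\delta\big),\qquad d\,|s-s_0|/\ell\le2d_x(\gamma(s))\le C\varrho(\gamma(s)).$$
Multiplying the first inequality by $|s-s_0|/\ell\le1$ and using the second gives $|s-s_0|\le C(\varrho(\gamma(s))+\delta)$. So if $w\ge\delta$ is an increasing function of $t$, rearrangement yields
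$$\int_0^\ell V(\gamma,w)\,ds\le C\sqrt\varepsilon\int_0^{\ell/2}w^{(1-n)/2}\,t^{-1/2}\,dt.\tag{3.8}$$
In case (II) we simply use $V\le\sqrt\varepsilon\,w^{(1-n)/2}$. There are four choices of $w$.

- *Case (I) with $n\ge4$, or case (II) with $n\ge6$.* Take $w=\delta(1+t/\delta)^{9/20}$, so that $\int w'^2\le C\delta$. Put $\nu=9(n-1)/40$. In case (I) we have $\nu>1/2$, and (3.8) is at most $C\delta\int_0^\infty(1+\tau)^{-\nu}\tau^{-1/2}d\tau\le C\delta$. In case (II) we have $\nu>1$ and $V\le(1+t/\delta)^{-\nu}$.

- *Case (I) with $n=3$.* Take $w^2=\delta^2+\delta t/L$. Then $w'^2\le(\delta/L)(\delta L+t)^{-1}$. Since $\varepsilon=(\delta/L)^3$, (3.8) is at most $C(\delta/L)\int_0^\ell(t(\delta L+t))^{-1/2}dt\le C\delta$.

- *Case (II) with $n=5$.* Take $w^2=\rho^2+\rho t$, where $\rho=\varepsilon^{1/4}$. Both $w'^2$ and $V$ are at most $\rho/(\rho+t)$, whose integral is at most $C\rho L=C\delta$.

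- *Case (II) with $n=3,4$.* Take $w=\sqrt\delta\,(\delta+t)^{3/5}$. Then $w'^2\le\delta t^{-4/5}$ and $V\le\delta t^{-3(n-1)/10}$.

In each case (3.7) holds. This proves (3.6).

**Step 6: conclusion.** If $y,z\in\mathcal G_2\cap B_{R+1}$, then $\Phi^ay,\Phi^bz\in\mathcal G_1\cap B_{2R}$. Apply (3.6) to these two points with parameters $1/a,1/b$, and use (3.5) for $f$. This gives the reverse of (3.6), with error $C\delta(d(y,z)+|a-b|+\delta)$. So (D3) holds for the maps $\Phi^a$ on $\mathcal G_2\cap B_{R+1}$.

Define $D_ay=\Phi^a\hat y$. Replacing $y,z$ by $\hat y,\hat z$ changes the right side of (D3) by an admissible error, so (D3) holds. Property (D2) follows from (3.5). Property (D1) follows from the choice of $\tau_0$ and from (3.2), since $\Phi^{1/a}\hat y\in\mathcal G_1$.

In case (I), $\varrho(D_bx)\le C\varrho(\hat x)\le C\delta$, so $d(D_bx,x)\le C\delta$. Taking $z=x$, $a=1$ and $b=e^{-\tau_0}$ in (D3) gives
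$$d_x(y)^2=b\,d_x(y)^2+2(1-b)f(y)+O(\delta).$$
This is (D4). $\square$

## 4. Proof of Theorem A

By Lemma 1, case (I) of Proposition 3 applies to each $f_i$. Thus
$$2f_i=d_{x_i}^2+O(\omega_0)\quad\text{on }B_R.\tag{4.1}$$

**The Gram matrix.** Let $\zeta_{ij}=f_i+f_j-\langle\nabla f_i,\nabla f_j\rangle$, and let $m_{ij}$ be its mean on $\Omega$. We have
$$\nabla\zeta_{ij}=-(\nabla^2f_i-g)\nabla f_j-(\nabla^2f_j-g)\nabla f_i.$$
So $\zeta_{ij}-m_{ij}$ is small, by the Poincaré inequality. On $B_\sigma(x_i)$ we have $\zeta_{ij}=f_j(x_i)+O(\sigma)$. Averaging over this ball with $\sigma=\varepsilon^{1/(n+2)}$, and using (4.1), gives $m_{ij}=\frac12d(x_i,x_j)^2+o(1)$. Hence
$$\operatorname*{avg}_\Omega|\nabla f_i-\nabla f_j|^2=2m_{ij}-m_{ii}-m_{jj}=d(x_i,x_j)^2+o(1).$$

Let $\Gamma$ be the Gram matrix of the fields $\nabla(f_0-f_j)$, $1\le j\le k$, for the averaged $L^2$ product on $\Omega$. If its least eigenvalue is $\nu$, these fields lie within $\sqrt\nu$ of a subspace of dimension $k-1$. Independence then gives $\alpha/4\le\sqrt\nu+o(1)$. Therefore $\|\Gamma^{-1}\|\le C$.

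**The map $u$.** Define
$$u=\Gamma^{-1/2}(f_0-f_j)_{j=1}^k+u^0,$$
where $u^0\in\mathbb R^k$ is chosen so that each $\langle\nabla f_0,\nabla u_j\rangle-u_j$ has mean zero on $\Omega$. The components of $u$ are regular. Since $\mathrm{Ric}$ is a nonnegative quadratic form, Lemma 1 gives
$$\int_\Omega\big(|\nabla^2u_j|^2+\mathrm{Ric}(\nabla u_j,\nabla u_j)\big)\le C\varepsilon.$$
Moreover, the functions
$$\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij},\qquad\langle\nabla f_0,\nabla u_j\rangle-u_j,\qquad|\nabla f_0|^2-2f_0\tag{4.2}$$
are small. The first two have mean zero and gradients of $L^2$ norm at most $C\sqrt\varepsilon$. For the third, use Lemma 1. This proves (1.2).

**The harmonic map.** Let $\hat u$ be the harmonic replacement of $u$ on a smooth domain between $B_4$ and $B_5$. Put $\psi=\hat u_j-u_j$. Then $\|\Delta\psi\|_2^2\le C\varepsilon$, so the Dirichlet Poincaré inequality gives $\|\nabla\psi\|_2^2\le C\varepsilon$. Bochner's formula, integrated against a squared cutoff function, gives
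$$\int_{B_3}\big(|\nabla^2\psi|^2+\mathrm{Ric}(\nabla\psi,\nabla\psi)\big)\le C\int_{B_4}\big((\Delta\psi)^2+|\nabla\psi|^2\big)\le C\varepsilon.$$

For each unit vector $\theta\in\mathbb R^k$, the function $|\nabla(\theta\cdot\hat u)|^2$ is subharmonic. Hence $|\nabla\hat u|\le C$ on $B_2$. It follows that $\hat u$ satisfies the integral bound (1.2) on $B_2$. The mean value inequality for $(|\nabla(\theta\cdot\hat u)|^2-1)_+$ now gives $\|d\hat u\|\le1+C\sqrt\varepsilon$ on $B_1\supset B_r(p)$. $\square$

## 5. Proof of Theorem B

Let $\delta$ be as in the theorem. We repeatedly use the following elementary fact: if $s,t\ge0$ and $|s^2-t^2|\le C\delta(t+\delta)$, then $s=t+O(\delta)$.

### 5.1. Translations and dilations

If $k=0$, set $u=0$. For $\xi\in\mathbb R^k$ define
$$N=2f_0-|u|^2,\qquad 2f_\xi=N+|u-\xi|^2,\qquad Q(y,z)=d(y,z)^2-|u(y)-u(z)|^2.$$
Thus $f_\xi=f_0-\xi\cdot u+|\xi|^2/2$. By (4.2), for $|\xi|\le C$ the functions
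$$|\nabla f_\xi|^2-2f_\xi,\qquad\langle\nabla f_\xi,\nabla u_j\rangle-(u_j-\xi_j)$$
are small. Averaging the first over small balls shows that $f_\xi\ge-o(1)$ on $B_R$. Taking $\xi=u(y)$, and recalling (4.1), we obtain
$$N\ge-o(1),\qquad d_{x_0}^2=N+|u|^2+o(1)\qquad\text{on }B_R.\tag{5.1}$$

If $k\ge1$, put $\Xi=2\sup_\Omega|u|+1$ and take $\xi=\pm\Xi e_j$. Then $2f_\xi\ge1$ on $\Omega$. So case (II) of Proposition 3 applies to $f_\xi$, with the components of $u-\xi$ as the functions $\varphi_j$. If $k=0$, apply case (I) to $f_0$, with $\xi=0$.

Call the resulting maps $D_a^\xi$. By (D2),
$$u(D_a^\xi y)=\xi+a(u(y)-\xi)+O(\delta),\qquad N(D_a^\xi y)=a^2N(y)+O(\delta).\tag{5.2}$$
Subtract from (D3) the Euclidean identity
$$|aU-bU'|^2=ab|U-U'|^2+(a-b)(a|U|^2-b|U'|^2),\tag{5.3}$$
with $U=u(y)-\xi$ and $U'=u(z)-\xi$. Since $|aU-bU'|\le C\ell$, this gives
$$Q(D_a^\xi y,D_b^\xi z)=abQ(y,z)+(a-b)\big(aN(y)-bN(z)\big)+O(\delta\ell).\tag{5.4}$$

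Now consider two compositions of boundedly many such maps. Suppose they have the same sequence of centres $\xi$, with parameter sequences $(a_i)$ and $(b_i)$. Then (5.4) remains true for these compositions, with
$$a=\prod a_i,\qquad b=\prod b_i,\qquad\ell=d(y,z)+\sum|a_i-b_i|+\delta.$$
Indeed, without error terms, (5.2) and (5.4) say that $N(y)+N(z)-Q(y,z)$ is multiplied by $ab$, and this law is preserved by composition. In the induction, the $O(\delta)$ errors in $N$ enter (5.4) multiplied by $a_i-b_i$, so they are admissible.

Up to $O(\delta)$, the composition $D^\xi_{1/a}D_a^{-\xi}$ preserves $N$ and translates $u$ by $2(1-1/a)\xi$. A composition of $k$ such pairs realises any sufficiently small translation $\eta$, with parameters depending $C$-Lipschitz on $\eta$. Following $D_a^\xi$ by the translation by $(a-1)\xi$ realises $(u,N)\mapsto(au,a^2N)$ for $a$ near $1$.

Fix a large integer $J\le C$. For $|\eta|\le4$, let $T_\eta$ be the $J$-th iterate of the composition for $\eta/J$. For $a\in[\frac12,1]$, let $S_a$ be the $J$-th iterate of the composition for $a^{1/J}$. Let $T_\eta^*$ and $S_a^*$ be obtained by reversing the order of the factors and inverting their parameters.

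By (D1), (5.1) and (5.2), if we start in $B_4$ then all intermediate points lie in $B_{10}$. So these maps are defined on $B_4$. They have the following properties.

**(T)** We have $u(T_\eta y)=u(y)+\eta+O(\delta)$ and $N(T_\eta y)=N(y)+O(\delta)$. With $\ell=d(y,z)+|\eta-\eta'|+\delta$,
$$Q(T_\eta y,T_{\eta'}z)=Q(y,z)+O(\delta\ell),\qquad d(T_\eta y,T_{\eta'}z)\le C\ell.$$

**(S)** We have $u(S_ay)=au(y)+O(\delta)$ and $f_0(S_ay)=a^2f_0(y)+O(\delta)$. Adding (5.3) back shows that the maps $S_a$ satisfy (D3) with $f=f_0$. In particular,
$$d(S_ay,S_az)=a\,d(y,z)+O(\delta).\tag{5.5}$$

The starred maps act on $(u,N)$ by the inverse transformations, up to $O(\delta)$. By (D1) and (D3), $T_0$ and $S_1$ move points by $O(\delta)$. So do $T_\eta T_\eta^*$ and $S_aS_a^*$ on $B_{3/2}$, for $|\eta|\le2$. Also $S_{1/2}(B_3)\subset B_2$, so $S_{1/2}$ can be iterated. Under this iteration the errors in $u$, in $f_0$ and in (5.5) sum geometrically.

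For $y\in B_3$ put $\Pi y=T_{-u(y)}y$. This is the identity if $k=0$. By (T),
$$|u(\Pi y)|\le C\delta,\qquad2f_0(\Pi y)=N(y)+O(\delta),\qquad d(\Pi y,y)\le C(|u(y)|+\delta),\tag{5.6}$$
$$\big(|u(y)-u(z)|^2+d(\Pi y,\Pi z)^2\big)^{1/2}=d(y,z)+O(\delta).\tag{5.7}$$

### 5.2. The law of cosines

Let $Y$ be a maximal $\delta$-separated subset of
$$Y_0=\{y\in B_2:\ |u(y)|+|2f_0(y)-1|\le C_1\delta\},$$
where $C_1$ is fixed in §5.4. The set $Y$ is finite.

Write each $s\in(0,1]$ as $a2^{-j}$, with $a\in(\frac12,1]$ and $j\geq0$. For $y\in Y$ set $y_s=S_{1/2}^jS_ay$. Then $u(y_s)=O(\delta)$, $2f_0(y_s)=s^2+O(\delta)$, and $d(y_1,y)\le C\delta$. We claim that
$$d(y_s,z_t)=\rho+O(\delta),\qquad\rho=\big((s-t)^2+st\,d(y,z)^2\big)^{1/2}.\tag{5.8}$$
By symmetry and iteration of (5.5), we may assume $t\le s$ and $s>1/2$.

- If $t>1/2$, apply (D3) for $S$ once.

- If $1/4<t\le1/2$, replace $y_s$ by $S_sS_1y$, at a cost of $O(\delta)$. Apply (D3) with parameters $(1,2t)$, and then with $(s,\frac12)$. Both parameter differences are at most $2(s-t)$. So the squared distance is $\rho^2+O(\delta(\rho+\delta))$.

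- If $t\le1/4$, put $I(y,z)=2f_0(y)+2f_0(z)-d(y,z)^2$. By (S), $I(S_ay',S_bz')=abI(y',z')+O(\delta)$. In particular $I(y',S_{1/2}z')=\frac12I(y',z')+O(\delta)$. Summing the geometric errors gives $I(y_s,z_t)=stI(y,z)+O(\delta)$. Thus $d(y_s,z_t)^2=\rho^2+O(\delta)$, and here $\rho\ge1/4$.

This proves (5.8). The triangle inequality through $y_\delta$ and $z_\delta$ now gives $d(y,z)\le2+C\delta$ on $Y$.

### 5.3. The angular metric

For $y,z\in Y$ let $\theta(y,z)=2\arcsin\min(1,d(y,z)/2)$. This need not be a metric, so we correct it.

Consider a chain $y^0,\dots,y^m$ in $Y$ with $m\le3$ and total angle $\Sigma=\sum_i\theta(y^{i-1},y^i)<\pi$. Draw rays in the plane with these successive angles. The chord joining the unit points of the first and last rays meets the rays at radii $s_i\in(0,1]$. Applying (5.8) to consecutive points $y^i_{s_i}$ gives
$$d(y^0,y^m)\le2\sin(\Sigma/2)+C\delta.\tag{5.9}$$
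In particular, there is $C_2\geq1$ such that $\theta(y^0,y^2)\le\Sigma+C_2\delta$ whenever $m=2$ and $\Sigma\le\pi/2$.

For $y\ne z$ define
$$d_Y(y,z)=\min\Big\{\pi,\ \inf\sum_i\big(\theta(y^{i-1},y^i)+C_2\delta\big)\Big\},$$
where the infimum is over all chains in $Y$ from $y$ to $z$. With $d_Y(y,y)=0$, this is a metric, and $d_Y\le\theta+C_2\delta$.

Suppose $d_Y(y,z)<\pi$, and choose a minimising chain with the fewest steps. Any two consecutive angles sum to more than $\pi/2$, since otherwise the two steps could be merged. So the chain has at most three steps, and (5.9) gives
$$d(y,z)\le2\sin(d_Y(y,z)/2)+C\delta.$$
This also holds when $d_Y(y,z)=\pi$. Therefore $d(y,z)=2\sin(d_Y(y,z)/2)+O(\delta)$ on $Y$.

On the closed unit ball of $C(Y)$ define
$$\iota(s,y)=y_s,\qquad\iota(o)=S_{1/2}^{j_0}x_0,\qquad\text{where }2^{-j_0}\le\delta.$$
By (5.5), $\iota(o)$ is within $C\delta$ of every point of $S_{1/2}^{j_0}(B_3)$. Together with (5.8), this gives
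$$d(\iota c,\iota c')=d(c,c')+O(\delta),\qquad u(\iota c)=O(\delta),\qquad2f_0(\iota c)=|c|^2+O(\delta).\tag{5.10}$$

### 5.4. The map $\mathcal U$

We first show that for $y\in B_{3/4}$, the point $z^0=\Pi y$ lies within $C\delta$ of the image of $\iota$. Note that $2f_0(z^0)<1$. As long as $2f_0(z^j)\le1/4$, define
$$z^{j+1}=\Pi S_{1/2}^*z^j.$$
By (5.6), $|u(z^j)|\le C\delta$ and $d(S_{1/2}z^{j+1},z^j)\le C\delta$, uniformly in $j$. By (5.5), $d(S_{1/2}^jz^j,z^0)\le C\delta$.

If the process never stops, then $z^0$ is within $C\delta$ of $\iota(o)$.

Otherwise it stops at some $j$ with $1/4<2f_0(z^j)\le1+C\delta$. Put $a=\min(1,\sqrt{2f_0(z^j)})$ and $z'=\Pi S_a^*z^j$. Then
$$|u(z')|+|2f_0(z')-1|\le C\delta,$$
with a constant independent of $C_1$. Fix $C_1$ to be this constant. Then $z'\in Y_0$, so some $z\in Y$ lies within $\delta$ of $z'$. By (5.5), $d(z_{a2^{-j}},z^0)\le C\delta$, as required.

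Choose $\tilde u(y)$ with $d(\iota\tilde u(y),\Pi y)\le C\delta$, and set $\mathcal U=(u,\tilde u)$.

**Assertion 1** follows from (5.7) and (5.10). By (5.6), (5.10) and (4.1), we also have
$$|\mathcal Uy|^2=2f_0(y)+O(\delta)=d_{x_0}(y)^2+O(\omega_0).\tag{5.11}$$

**Assertion 2.** Given $(\eta,c)\in B_{2/3}(o)$, put $y=T_{-\eta}^*\iota c$. Then $u(y)=\eta+O(\delta)$ and $N(y)=|c|^2+O(\delta)$. So $y\in B_{3/4}$, by (5.1). The point $\Pi y$ is within $C\delta$ of $T_{-\eta}y$, and hence of $\iota c$. Thus $d(\mathcal Uy,(\eta,c))\le C\delta$.

So every point of $B_{2/3}(o)$ is within $C\delta$ of the image of $\mathcal U$. By (5.11), this ball contains $B_{1/4}(\mathcal Uy)$ for every $y\in B_{1/4}$. Assertion 2 now follows from assertion 1, because changing the radius of a ball in $M$ by $C\delta$ moves it by at most $C\delta$ in Hausdorff distance.

**Assertion 3.** Put $\sigma=|\mathcal Ux_0|$. By (5.11), $\sigma=o(1)$. If $\sigma>0$, take the point at radius $1/2$ on the ray from $o$ through $\mathcal Ux_0$. Choose $y$ with $\mathcal Uy$ within $C\delta$ of that point. Assertion 1 gives $d_{x_0}(y)=\frac12-\sigma+O(\delta)$. Equation (5.11) gives $d_{x_0}(y)=\frac12+O(\omega_0)$. Hence $\sigma\le C\omega_0$.

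Finally, $\mathbb R^k\times C(Y)$ is itself a metric cone. Assertions 1 and 3, with the density in $B_{2/3}(o)$, give $\Theta_r(x_0)\le C\omega_0$. $\square$

## 6. Proof of Theorem C

On $\mathbb R^n$ take $g=dt^2+\psi(t)^2g_{S^{n-1}}$. Here $\psi$ is smooth and concave, $\psi(t)=t$ near $0$, and $\psi'=1/2$ for $t\ge1$. This metric has Euclidean volume growth and bounded nonnegative sectional curvature, and it is not flat. Let $x$ be the origin.

The Green function $G_x$ is a multiple of $\int_t^\infty\psi^{1-n}$. So for $t\ge1$, the function $b_x$ is a multiple of $\psi$, and the integrand in (1.1) vanishes. That integrand is positive wherever $\psi''<0$. Hence $\mathcal F_r(x)=cr^{-n}$ for large $r$, with $c>0$.

Suppose that $r_i\Theta_{r_i}(x)\to0$ for some sequence $r_i\to\infty$. Transfer the dilation by $1/2$ from the approximating cone balls to $M$. This gives maps $\Psi_i:B_{r_i}(x)\to M$ with
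$$\sup_{y,z}\big|d(\Psi_iy,\Psi_iz)-\tfrac12d(y,z)\big|\to0.$$
Pass to a subsequence. Either $\Psi_i(x)$ stays bounded, or it tends to infinity, in which case $(M,\Psi_i(x))$ converges to flat $\mathbb R^n$. In the limit we obtain a map from $M$ into $M$, or into flat $\mathbb R^n$, that multiplies all distances by exactly $1/2$.

By invariance of domain and the Myers–Steenrod theorem, this map is a smooth homothety onto an open set. It therefore multiplies $|\mathrm{Rm}|$ by $4$. This is impossible in both cases, because $0<\sup_M|\mathrm{Rm}|<\infty$. Hence $\Theta_r(x)\ge c'/r$ for large $r$.

For the last assertion, take a point $p$ of this manifold where $\psi''<0$, so that $\mathrm{Ric}>0$ near $p$. Let $r\to0$, and choose $(k,\alpha)$-independent points in $B_r(p)$ for a fixed small $\alpha$. The standard expansion of the Green function at its pole gives $|Z_{x_i}|=O(d_{x_i})$, uniformly near $p$. By (1.1), $\sum_i\mathcal F_{\Lambda r}(x_i)=O(r^2)$.

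On the other hand, there is $c''>0$ such that every function $u_1$ satisfies
$$r^2\mathrm{Ric}(\nabla u_1,\nabla u_1)+(|\nabla u_1|^2-1)^2\ge c''r^2$$
pointwise on $B_r(p)$. So the right side of (1.2) cannot be $o(\varepsilon)$. $\square$

## References

[BL] D. Bakry and M. Ledoux, *A logarithmic Sobolev form of the Li–Yau parabolic inequality*, Rev. Mat. Iberoam. 22 (2006).

[BP] C. Breiner and J. Park, *Quantitative rigidity using Colding's monotonicity formulas for Ricci curvature*, arXiv:2506.08317.

[BS] E. Bruè and D. Semola, *Regularity of Lagrangian flows over RCD\*(K,N) spaces*, arXiv:1803.04387.

[C] T. H. Colding, *New monotonicity formulas for Ricci curvature and applications. I*, Acta Math. 209 (2012); arXiv:1111.4715.

[CC] J. Cheeger and T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[CJN] J. Cheeger, W. Jiang and A. Naber, *Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below*, Ann. of Math. 193 (2021).

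[CM] T. H. Colding and W. P. Minicozzi II, *On uniqueness of tangent cones for Einstein manifolds*, Invent. Math. 196 (2014).

[HLZ] Z. Huang, B. Luo and J. Zhou, *Quantitative rigidity of Ricci nonnegative manifolds via the regular Green constant*, arXiv:2610.36998.

[K] K. Kuwada, *Space-time Wasserstein controls and Bakry–Ledoux type gradient estimates*, Calc. Var. Partial Differential Equations 54 (2015).

[LY] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[SC] L. Saloff-Coste, *Aspects of Sobolev-type inequalities*, Cambridge University Press, 2002.
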